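\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mF}{\mathcal F}
\newcommand{\mG}{\mathcal G}
\newcommand{\mM}{\mathcal M}
\newcommand{\mR}{\mathcal R_n}
\newcommand{\sD}{\mathsf D}
\newcommand{\sS}{\mathsf S}
\newcommand{\si}{\mathsf i}
\newcommand{\hf}{\hat f_n}
\newcommand{\pen}{\operatorname{pen}}
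\allowdisplaybreaks

\title{Exact minimax rates for compositional drifts of a multi-dimensional diffusion process, from high to low frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation of a compositional drift of a multi-dimensional diffusion from $n$ observations with sampling interval $\De$. Oga and Koike showed that deep neural networks attain the continuous-record rate $\phi_n$ up to a factor $\log^4(n\De)$ if $n\De^2\to0$. Under their assumptions on the process, we give an adaptive network estimator with no logarithmic loss. For $\alpha$-smooth coefficients we also reduce the discretization error from $\De$ to $\De^\alpha$. For unit diffusion matrix we then determine the minimax rate, up to constants, for every $\De$ below a fixed constant. It is $\phi_n+(\De/n)^{2/(2+\Gamma)}$, with an explicit exponent $\Gamma$ that depends on the order of the layers in the composition. This gives a necessary and sufficient sampling condition for the rate $\phi_n$, and the minimax rate for low-frequency data.
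\end{abstract}

\section{Introduction}

Let $X=(X_t)_{t\ge0}$ solve the $d$-dimensional stochastic differential equation
\begin{equation}\label{eq:model}
dX_t=b(X_t)\,dt+\Sigma(X_t)\,dw_t,\qquad X_0=\eta,
\end{equation}
driven by a standard Wiener process $w$ independent of $\eta$. The data are $X_0,X_\De,\dots,X_{n\De}$, and we put $T:=n\De$. For a fixed index $\si$, the target is $f_0:=b^\si\mathbf 1_Q$, where $Q:=[0,1]^d$.

Least squares estimation of the drift from high-frequency data was developed by Comte et al.\ \cite{CGR} for $d=1$ and by Schmisser \cite{Sc} for general $d$. Oga and Koike \cite{OK} used sparse ReLU networks and the compositional classes of Schmidt-Hieber \cite{SH}. They bounded the generalization error by $\phi_n\log^4T+\De$, where $\phi_n$ is the rate for a continuous record, and left the removal of the logarithms open. The recent extension to L\'evy noise by Noguchi and Ogihara \cite{NO} has the same bound. For independent data, Ou and B\"olcskei \cite{OB} removed the logarithms in network regression for univariate Lipschitz functions, and Nagler \cite{Na} did so for all H\"older balls. For dependent data, Ziemann and Tu \cite{ZT} avoid the loss due to blocking under a hypercontractivity condition on the class. Gloter and Yoshida \cite{GY}, who estimate the diffusion coefficient, compare empirical and generalization errors after regularizing the network into a H\"older class.

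Less is known when $\De$ is not small. For $d=1$, Gobet et al.\ \cite{GHR} found the minimax rates at fixed $\De$, and Chorowski \cite{Ch} estimated the volatility optimally at both high and low frequency. For $d\ge2$, Nickl \cite{Ni} proved consistency for the diffusivity of a reversible model. We know of no minimax rate for a drift in dimension $d\ge2$ at low frequency; see also the discussion in \cite{GR}. Compositional classes in other inverse problems are studied in \cite{AD}.

This paper has two parts. The first works in the model of \cite{OK} and proves the bound
\[
\phi_n+\De^\alpha
\]
for a penalized least squares network that does not use the structure of $f_0$. The value $\alpha=1$ needs no assumption beyond those of \cite{OK}, and larger $\alpha$ is available for smoother coefficients. We combine the approximation theorem of \cite{Na}, the higher-order differences of Stanton \cite{St}, and penalization by code length as in \cite{BBM}. The additional device is to confine a large network to a thin tube around a small one, so that the cost of blocking falls only on the small one.

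The second part asks whether the loss from discretization is real. For $\Sigma=I$ and $d\ge2$ we show that the minimax rate is
\[
\phi_n+(\De/n)^{2/(2+\Gamma)},
\]
uniformly over all $\De$ below a constant, with $\Gamma$ given in \eqref{eq:Gamma}. The reason for the second term is that divergence-free oscillations of wavelength $h<\sqrt\De$ are damped in the data by a factor $h^2/\De$. A rough outer layer can turn the variation of an inner layer into such oscillations, so the layers interact.

Section \ref{sec:def} fixes the setting and Section \ref{sec:main} states the results. The proofs occupy Sections \ref{sec:oracle}--\ref{sec:lower}.

\paragraph{Notation.}
For $s>0$, $C^s$ is the space of functions with bounded derivatives up to order $\lceil s\rceil-1$, those of top order being H\"older continuous with exponent $s-\lceil s\rceil+1$. Thus $C^1$ means bounded and Lipschitz. In Sections \ref{sec:def}--\ref{sec:rate}, $\|\cdot\|_\infty$ is the supremum over $Q$; later it is over $\R^d$. Constants $c,C>0$ may change from line to line and never depend on $n$ or $\De$. We write $\Pn[v]:=n^{-1}\sum_{k=0}^{n-1}v(X_{k\De})$ and $\Pn[v\xi]:=n^{-1}\sum_{k=0}^{n-1}v(X_{k\De})\xi_k$. The conditional expectation given $\eta$ and $(w_t)_{t\le k\De}$ is $\E_k$.

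\section{Assumptions and definitions}\label{sec:def}

\subsection{Assumptions on the diffusion process model}

The following three assumptions are those of \cite{OK}.

\begin{ass}\label{a:lip}
For some $C_0$, the functions $b$ and $\Sigma$ are $C_0$-Lipschitz on $\R^d$ and bounded by $C_0$ on $Q$.
\end{ass}

\begin{ass}\label{a:mix}
The $\beta$-mixing coefficients of $X$ satisfy $\beta_X(t)\le C_\beta'e^{-C_\beta t}$ for constants $C_\beta,C_\beta'>0$.
\end{ass}

\begin{ass}\label{a:samp}
$\De\le1$ and $T\ge2$.
\end{ass}

For $\alpha\ge1$, we say that \emph{condition} S$(\alpha)$ holds if, on a fixed neighbourhood of $Q$, we have $b^\si\in C^\alpha$ and, in case $\alpha>3$, also $b,\Sigma\Sigma^\top\in C^{\alpha-2}$. Assumption \ref{a:lip} implies S$(1)$. Neither ellipticity nor stationarity is assumed.

\subsection{Multilayer neural networks}

Fix $F\ge1$. For $\nu=(W,L)\in\mathbb N^2$, consider fully connected ReLU networks with $L$ hidden layers of width $W$ and all weights and biases in $[-1,1]$. Let $\mF_\nu$ consist of their outputs, clipped to $[-F,F]$ and multiplied by $\mathbf 1_Q$. The sup-norm covering numbers satisfy
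\begin{equation}\label{eq:cover}
\log\mathcal N(u,\mF_\nu)\le CW^2L\{L\log(W+1)+\log(1/u)\},\qquad 0<u<1/2,
\end{equation}
with $C$ depending on $d$; see \cite[Theorem 2.1]{OB}. Put
\[
H_\nu:=W^2L\{L\log(W+1)+\log T\}.
\]
Given $a\ge1$ and two architectures $\mu,\nu$, define
\begin{equation}\label{eq:tube}
\mF_{\mu,\nu}:=\big\{\operatorname{median}(g-a^{-1/2},\,g',\,g+a^{-1/2}):g\in\mF_\mu,\ g'\in\mF_\nu\big\}
\end{equation}
and $\pen(\mu,\nu):=(aH_\mu+H_\nu)/T$. On $Q$, the members of $\mF_{\mu,\nu}$ are again ReLU networks. They are bounded by $F$ and vanish outside $Q$.

\subsection{Estimator}

As in \cite{OK}, we use the generalization error
\[
\mR(\hf):=\E\Big[\frac1n\sum_{k=0}^{n-1}(\hf-f_0)^2(X'_{k\De})\Big],
\]
where $X'$ is an independent copy of $X$. Fix an integer $m\ge1$ and set
\[
Y_k:=\frac1\De\sum_{j=1}^mc_j\big(X^\si_{(k+j)\De}-X^\si_{k\De}\big),\qquad c_j:=\frac{(-1)^{j+1}}{j}\binom mj.
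\]
The choice $m=1$ gives the responses of \cite{OK}. To simplify notation when $m>1$, we suppose that $m-1$ further observations are available.

Let $\mM$ be a non-empty set of pairs $(\mu,\nu)$ whose widths and depths are at most $T$. For $\lambda>0$, consider the criterion
\begin{equation}\label{eq:crit}
\Pn[(Y-f)^2]+\lambda\pen(\mu,\nu),\qquad(\mu,\nu)\in\mM,\quad f\in\mF_{\mu,\nu}.
\end{equation}
A \emph{network estimator} $\hf$ is a measurable, data-dependent choice of $(\mu,\nu)\in\mM$ and of $g,g'$ in \eqref{eq:tube}. Its optimization error $\Psi_n(\hf)$ is the expected difference between the value of \eqref{eq:crit} at this choice and the infimum of \eqref{eq:crit}. If $\mM$ has one element, minimizing \eqref{eq:crit} is ordinary least squares.

\section{Main results}\label{sec:main}

We begin with an oracle inequality.

\begin{thm}\label{thm:oracle}
Suppose that Assumptions \ref{a:lip} and \ref{a:samp} hold, that S$(\alpha)$ holds for some $\alpha\in[1,2m]$, and that $\|f_0\|_\infty\le F$. For every $\tau>1$ there is $\lambda_0=\lambda_0(d,m,F,C_0,\tau)$ such that, for $\lambda\ge\lambda_0$ and $a\ge1$, every network estimator satisfies
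\[
\mR(\hf)\le\tau\Big(\Psi_n(\hf)+\inf_{(\mu,\nu)\in\mM}\inf_{f\in\mF_{\mu,\nu}}\big\{\|f-f_0\|_\infty^2+\lambda\pen(\mu,\nu)\big\}\Big)+C\big(\De^\alpha+\beta_X(a)\big).
\]
Here $C$ depends only on $d,m,F,C_0,\tau$ and on the neighbourhood, exponent and norms in S$(\alpha)$.
\end{thm}

The block length $a$ multiplies only $H_\mu$. In \cite[Theorem 3.1]{OK} it multiplies the entropy of the whole class.

Next we introduce compositional functions. Fix $q\ge0$, dimensions $d_0=d,d_1,\dots,d_q,d_{q+1}=1$, integers $1\le t_i\le d_i$, and numbers $\beta_i>0$ and $K\ge1$. Let $\mG$ be the class of functions
\[
g_q\circ\dots\circ g_0,\qquad g_i:\R^{d_i}\to\R^{d_{i+1}},
\]
where each component of $g_i$ depends on at most $t_i$ coordinates and has $C^{\beta_i}$-norm at most $K$. H\"older functions on a cube extend to the whole space. Hence the restrictions of these functions to $Q$ give the class of \cite{SH,OK}, up to the value of $K$. Put
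\[
\gamma:=\max_i\frac{t_i}{\beta_i\prod_{l>i}(\beta_l\wedge1)},\qquad\phi_n:=T^{-2/(2+\gamma)}.
\]
This is the quantity $\phi_n$ of \cite{OK}.

\begin{thm}\label{thm:rate}
Suppose that Assumptions \ref{a:lip}--\ref{a:samp} hold, and that S$(\alpha)$ holds for some $\alpha\in[1,2m]$. Suppose that $f_0$ agrees on $Q$ with a member of $\mG$, and that $F\ge K$. Let $\mM$ contain all pairs with widths and depths at most $T$, let $a=1\vee\log^2T$, and fix $\lambda\ge\lambda_0(d,m,F,C_0,2)$. Then every network estimator satisfies
\[
\mR(\hf)\le2\Psi_n(\hf)+C(\phi_n+\De^\alpha).
\]
The constant $C$ depends only on $m,F,\lambda$, the constants in the assumptions, and the parameters of $\mG$.
\end{thm}

For $\alpha=m=1$ this removes the factor $\log^4T$ from \cite[Corollary 3.1]{OK}, under the same assumptions on the process. The estimator does not use $q$, $(d_i)_{i\ge1}$, $(t_i)$, $(\beta_i)$, $\alpha$ or the mixing constants.

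We now turn to the minimax rate for general $\De$. Following the minimax analysis of \cite{OK}, we consider
\begin{equation}\label{eq:unit}
dX_t=b(X_t)\,dt+dw_t,\qquad X_0=\eta,\qquad\E[e^{r|\eta|}]<\infty,
\end{equation}
with $r\in(0,1]$ fixed. From here on we assume that $\beta_-:=\min_i\beta_i\ge1$, so that the members of $\mG$ are Lipschitz. Fix $N\ge1$. Let $\mB$ be the class of $b:\R^d\to\R^d$ such that
\begin{itemize}
\item[(i)] $\langle b(x),x\rangle\le-r|x|$ for $|x|>2d$;
\item[(ii)] every component of $b$ is a sum of at most $N$ members of $\mG$.
\end{itemize}
A finite sum amounts to one more, linear, layer, and $N$ does not enter the rates. Define
\begin{equation}\label{eq:Gamma}
\Gamma:=\max\Big\{\max_i\frac{t_i+4}{\beta_i},\ \max_{i<j}\frac{t_i/\beta_i+4}{\beta_j}\Big\},\qquad
\psi_n:=\phi_n+\Big(\frac\De n\Big)^{2/(2+\Gamma)}.
\end{equation}

\begin{thm}\label{thm:upper}
There are $\Delta_0\in(0,1]$ and $C>0$ such that, whenever $\De\le\De_0$ and $T\ge2$, some estimator satisfies $\sup_{b\in\mB}\mR(\hf)\le C\psi_n$ in the model \eqref{eq:unit}.
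\end{thm}

\begin{thm}\label{thm:lower}
Suppose that $d\ge2$, $N\ge5$, and $t_j\le\min\{d_0,\dots,d_{j-1}\}$ for $1\le j\le q$. For every sufficiently large $K$ there are $c,T_0>0$ such that, whenever $\De\le1$ and $T\ge T_0$,
\[
\inf_{\hf}\sup_{b\in\mB}\mR(\hf)\ge c\,\psi_n
\]
in the model \eqref{eq:unit}. The infimum is over all estimators.
\end{thm}

The condition on $t_j$ is the one used for the lower bounds in \cite{SH,OK}.

\begin{cor}\label{cor:sharp}
Under the assumptions of Theorem \ref{thm:lower}, let $T\to\infty$ with $\De\le\De_0$. The minimax risk over $\mB$ is of exact order $\psi_n$. It is $O(\phi_n)$ if and only if
\begin{equation}\label{eq:threshold}
\De=O\big(\phi_n^{(\Gamma-\gamma)/4}\big).
\end{equation}
Suppose that one layer both minimizes $\beta_i$ and maximizes $t_i/\beta_i$. Then \eqref{eq:threshold} reads $\De^{\beta_-}=O(\phi_n)$, and the minimizer of \eqref{eq:crit}, with $2m\ge\beta_-$ and $F\ge NK$, attains $\phi_n$ in this whole range.
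\end{cor}

\begin{proof}
The first two claims follow from Theorems \ref{thm:upper} and \ref{thm:lower} and the identity $\De/n=\De^2/T$. In the last case $\Gamma=\gamma+4/\beta_-$. Condition S$(\beta_-)$ holds uniformly over $\mB$, and so does Assumption \ref{a:mix}, by Lemma \ref{lem:kernel} below. The sum in (ii) is absorbed in a last layer of arbitrarily high smoothness, so Theorem \ref{thm:rate} applies.
\end{proof}

\begin{exam}[H\"older and additive models]
For $q=0$ and $(t_0,\beta_0)=(t,\beta)$, the minimax rate is
\[
(n\De)^{-2\beta/(2\beta+t)}+(\De/n)^{2\beta/(2\beta+t+4)}.
\]
The choice $t=d$ gives H\"older drifts, and $t=1$ with $N\ge d\vee5$ covers additive drifts. The condition $n\De^2\to0$ of \cite{OK} is replaced by the sharp condition $n\De^{1+\beta+t/2}=O(1)$. At fixed $\De\le\De_0$, the rate for H\"older drifts is $n^{-2\beta/(2\beta+d+4)}$.
\end{exam}

\begin{exam}[The order of the layers matters]
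Let $d\ge6$ and take two layers with $(t,\beta)=(1,1)$ and $(t,\beta)=(6,2)$. In either order $\phi_n=T^{-2/5}$. If the Lipschitz layer is the inner one, then $\Gamma=5$ and the rate at fixed $\De$ is $n^{-2/7}$. If it is the outer one, then $\Gamma=7$ and the rate is $n^{-2/9}$.
\end{exam}

\begin{rem}
If the pairs $i<j$ are omitted from \eqref{eq:Gamma}, Theorem \ref{thm:lower} also holds for the class $\mB^\si$ of \cite{OK}, because the hypotheses in Case 1 of its proof belong to that class. With Theorem \ref{thm:rate}, this shows that the minimax risk over $\mB^\si$ is of exact order $\phi_n$ when $\De=O(\phi_n)$, and in particular when $n\De^2\to0$.
\end{rem}

\begin{rem}[Scope]
Unlike Theorem \ref{thm:rate}, Theorem \ref{thm:upper} uses that $\Sigma$ is known and that all components of $b$ are compositional on all of $\R^d$. Its estimator is an iterated minimization over finite nets. It depends on the parameters of $\mB$ and is not meant for computation. We do not determine the rate for $\De_0<\De\le1$, or for unknown $\Sigma$ at low frequency. The lower bound does not cover $d=1$.
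\end{rem}

\section{Proof of Theorem \ref{thm:oracle}}\label{sec:oracle}

We use the following consequence of Jensen's inequality. If $\E e^{Z_j}\le1$ for all $j$ and $\sum_je^{-\ell_j}\le1$, then every random index $J$ satisfies
\begin{equation}\label{eq:kraft}
\E Z_J\le\E\ell_J,
\end{equation}
because $\exp\E[Z_J-\ell_J]\le\sum_j\E e^{Z_j-\ell_j}\le1$.

\subsection{Discretization}

\begin{lem}\label{lem:decomp}
We have $(Y_k-f_0(X_{k\De}))\mathbf 1_Q(X_{k\De})=\xi_k+r_k$, where $\xi_k$ is determined by $\eta$ and $(w_t)_{t\le(k+m)\De}$, and
\[
\E_k[e^{\theta\xi_k}]\le e^{C\theta^2/\De}\quad(\theta\in\R),\qquad\E[r_k^2]\le C'\De^\alpha.
\]
The constant $C$ depends only on $d,m,C_0$.
\end{lem}

\begin{proof}
Take a smooth cutoff $\chi$ with values in $[0,1]$ that equals $1$ near $Q$. Choose its support inside the neighbourhood of S$(\alpha)$ and within distance $1$ of $Q$. Let $\tilde L$ and $\tilde P_t$ be the generator and semigroup of the equation with coefficients $\tilde b=\chi b$ and $\chi\Sigma$. Let $\tilde Y_k$ be the analogue of $Y_k$ for the solution of this equation that starts from $X_{k\De}$ at time $k\De$ and is driven by $w$. Put
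\[
\xi_k:=(\tilde Y_k-\E_k\tilde Y_k)\mathbf 1_Q(X_{k\De}).
\]
Then $\De\xi_k$ is a stochastic integral with bounded integrand over a time $m\De$, plus a centred term bounded by $C\De$. This gives the exponential bound.

Now let $X_{k\De}=x\in Q$. The two solutions agree until they leave $\{\chi=1\}$. This happens within time $m\De$ with probability at most $Ce^{-c/\De}$. Both solutions have bounded fourth moments on this interval, so
\[
\E_k[(Y_k-\tilde Y_k)^2]\le C\De^{-2}e^{-c/\De}\le C\De^\alpha.
\]

It remains to bound $\E_k\tilde Y_k-b^\si(x)$. Let $l_0=\lceil\alpha/2\rceil-1\le m-1$. By S$(\alpha)$, we have $\tilde L^l\tilde b^\si\in C^{\alpha-2l}$ for $l\le l_0$. For $v\in C^s$ with $0<s\le2$, Taylor's formula gives $|\tilde P_tv-v|\le Ct^{s/2}$ for $t\le m$. Iterating Dynkin's formula, we obtain
\[
\int_0^t\tilde P_s\tilde b^\si(x)\,ds=\sum_{l=0}^{l_0}\frac{t^{l+1}}{(l+1)!}\tilde L^l\tilde b^\si(x)+O(t^{1+\alpha/2}).
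\]
Since $\sum_jc_jj^l=\mathbf 1_{\{l=1\}}$ for $1\le l\le m$, it follows that $\E_k\tilde Y_k=b^\si(x)+O(\De^{\alpha/2})$.
\end{proof}

Split the indices $k$ into residue classes modulo $m$, and apply H\"older's inequality. For every bounded non-random $v$, this yields
\begin{equation}\label{eq:mg}
\E\exp\big(T\Pn[v\xi]-C_1T\Pn[v^2]\big)\le1.
\end{equation}

\subsection{Blocking}

For non-random $v$ write $\bar Pv:=\E\Pn[v]$. For random $v$ we evaluate this functional at the realized function, so that $\mR(\hf)=\E\bar P(\hf-f_0)^2$.

\begin{lem}\label{lem:block}
Let $v_j:\R^d\to[0,B]$ be finitely many measurable functions, and let $\sum_je^{-\ell_j}\le1$. For every random index $J$ and every $\ep\in(0,1)$,
\[
\E\bar Pv_J\le(1+\ep)\E\Pn[v_J]+C_\ep B\big(a\,\E\ell_J/T+\beta_X(a)\big).
\]
\end{lem}

\begin{proof}
Cut the indices into consecutive blocks of size $n_a=\lceil a/\De\rceil$, the last one possibly shorter. By Berbee's lemma \cite[Lemma 5.1]{Rio}, the even blocks have mutually independent copies, each differing from its original with probability at most $\beta_X(a)$. Let $S_j$ and $S_j^*$ be the sums of $v_j$ over the even blocks and over their copies, and let $s_j=\E S_j$. Then $\E|S_J-S_J^*|\le nB\beta_X(a)$.

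A variable $V\in[0,1]$ satisfies $\E e^{-\theta V}\le\exp(-(1-e^{-\theta})\E V)$ for $\theta>0$. By independence and \eqref{eq:kraft},
\[
\E\big[(1-e^{-\theta})s_J-\theta S_J^*\big]\le n_aB\,\E\ell_J.
\]
Choose $\theta$ with $\theta/(1-e^{-\theta})=1+\ep$. Add the same bound for the odd blocks and use $n_a/n\le2a/T$.
\end{proof}

\subsection{Conclusion}

For each architecture $\nu$, fix a $T^{-4}$-net $\mA_\nu\subset\mF_\nu$. There are at most $T^2$ architectures and $H_\nu\ge\log T$. By \eqref{eq:cover}, the nets can therefore be chosen with $\sum_\nu|\mA_\nu|e^{-C_2H_\nu}\le1$. Replace the two networks defining $\hf$ by nearest net points $g^*$ and $g'^*$, and let $f^*$ be the resulting function \eqref{eq:tube}. Then $\|\hf-f^*\|_\infty\le T^{-4}$. Put $u=f^*-f_0$, and let $\hat p\ge c/T$ be the penalty of $\hf$.

\medskip\noindent\textbf{Step 1: the empirical error.}
The union of all $\mF_{\mu,\nu}$ has entropy at most $CT^5\log(1/s)$ at radius $s<1/2$. By \eqref{eq:mg}, the process $f\mapsto\sqrt T\,\Pn[f\xi]$ is sub-Gaussian for the metric $C\|\cdot\|_\infty$. Dudley's bound \cite[Corollary 2.2.8]{VW} gives $\E|\Pn[(\hf-f^*)\xi]|\le C/T$. Apply \eqref{eq:mg} to small multiples of the possible values of $u$, and use \eqref{eq:kraft}. This gives
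\[
2\E\Pn[u\xi]\le\ep\E\Pn[u^2]+C_\ep\E\hat p.
\]
Fix a non-random $\bar f\in\mF_{\mu,\nu}$ with penalty $\bar p$. The definition of $\Psi_n$ yields
\[
\E\Pn[(\hf-f_0)^2]\le\Psi_n(\hf)+\|\bar f-f_0\|_\infty^2+\lambda\bar p-\lambda\E\hat p+2\E\Pn[(\hf-\bar f)(\xi+r)].
\]
We have $\E\Pn[(\bar f-f_0)\xi]=0$ and
\[
2(\hf-\bar f)r\le\ep(\hf-f_0)^2+\ep(\bar f-f_0)^2+2r^2/\ep.
\]
Hence
\begin{equation}\label{eq:emp}
(1-2\ep)\E\Pn[u^2]\le\Psi_n(\hf)+(1+\ep)\|\bar f-f_0\|_\infty^2+\lambda\bar p-(\lambda-C_\ep)\E\hat p+C\De^\alpha.
\end{equation}

\noindent\textbf{Step 2: the generalization error.}
Put $v=g^*-f_0$, so that $|u-v|\le a^{-1/2}$. Define
\[
v_1=u^2\mathbf 1_{\{|v|\le a^{-1/2}/\ep\}},\qquad v_2=v^2\mathbf 1_{\{|v|>a^{-1/2}/\ep\}}.
\]
Then
\[
v_1+(1-\ep)^2v_2\le u^2\le v_1+(1+\ep)^2v_2.
\]
The function $v_1$ is bounded by $C_\ep/a$ and has code length $C_2(H_{\hat\mu}+H_{\hat\nu})$, where $(\hat\mu,\hat\nu)$ is the chosen pair. The function $v_2$ is bounded by $4F^2$ and depends only on $g^*$, so it has code length $C_2H_{\hat\mu}$. Lemma \ref{lem:block}, applied to each of them, gives
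\[
\mR(\hf)\le\frac{(1+\ep)^3}{(1-\ep)^2}\E\Pn[u^2]+C_\ep\big(\E\hat p+\beta_X(a)\big).
\]
Insert \eqref{eq:emp}. Take $\ep$ small in terms of $\tau$, and then $\lambda_0$ so large that the coefficient of $\E\hat p$ is negative. \qed

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

We use the following case of \cite[Theorem 3.1]{Na}. For $s>0$ and $t\in\mathbb N$ there are constants $A,C$ such that, for every $L\ge1$, each function in the unit ball of $C^s([0,1]^t)$ is within $CL^{-2s/t}$, in sup-norm, of a ReLU network of width $2A$ and depth $AL$ with parameters in $[-1,1]$.

After rescaling, apply this to each component of each $g_i$, on $Q$ for $i=0$ and on $[-K,K]^{d_i}$ otherwise. Clip the outputs to $[-K,K]$, run the components in parallel, and compose the layers. The parameters of the resulting network are bounded by a constant. Duplicating every neuron a bounded number of times brings them into $[-1,1]$. Since $g_l$ is H\"older with exponent $\beta_l\wedge1$, an error $e$ in layer $i$ changes the output by at most $Ce^{\prod_{l>i}(\beta_l\wedge1)}$. Hence there is a constant width $W$ such that
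\[
\inf_{f\in\mF_{(W,L)}}\|f-f_0\|_\infty\le CL^{-2/\gamma}\qquad\text{for all }L\ge1.
\]

We may assume that $T$ is large, since $\mR(\hf)\le4F^2$. Take
\[
\mu=(W,\lceil C'a^{\gamma/4}\rceil),\qquad\nu=(W,\lceil T^{\gamma/(4+2\gamma)}\rceil),
\]
with $C'$ large. There are $g\in\mF_\mu$ and $g'\in\mF_\nu$ with
\[
\|g-f_0\|_\infty\le a^{-1/2}/2,\qquad\|g'-f_0\|_\infty\le C\phi_n^{1/2}\le a^{-1/2}/2.
\]
The median in \eqref{eq:tube} then equals $g'$. Moreover, $aH_\mu$ is at most a power of $\log T$, while $H_\nu\le CT\phi_n$ and $\beta_X(a)\le C/T$. Theorem \ref{thm:oracle} with $\tau=2$ completes the proof. \qed

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

All constants in this section are uniform over $\mB$, which is a bounded subset of $C^{\beta_-}(\R^d)$. We write $\sD:=\frac12\sum_l\partial_l^2$. The semigroup and transition density of \eqref{eq:unit} are $P^b_t$ and $p^b_t$. The density of $N(0,tI)$ is $n_t$, and $\bar n_t:=n_{5t/4}$.

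\subsection{Preliminaries}

\begin{lem}\label{lem:kernel}
(a) For $b$ in a bounded subset of $C^1(\R^d)$ and $0<t\le1$,
\[
c\,n_{3t/4}(x-y)\le p_t^b(x,y)\le C\bar n_t(x-y),\qquad|\nabla_xp^b_t(x,y)|\le Ct^{-1/2}\bar n_t(x-y).
\]
If $b$ is smooth with bounded derivatives, the derivatives of $p_t^b$ of order $k$ in $x$, or in $y$, are bounded by $C_{k,b}t^{-k/2}\bar n_t(x-y)$.

(b) For $b\in\mB$ there is an invariant density $\pi$, and $\|\mathcal L(X_t)-\pi\|_{\mathrm{TV}}+\beta_X(t)\le Ce^{-ct}$. This holds for the initial law of $\eta$ and for the initial law $\pi$. Moreover, $|\nabla\pi|+|\sD\pi|\le C\pi$ and $c\le\pi(0)\le C$.
\end{lem}

\begin{proof}
(a) The comparison bounds of \cite[Theorems 1 and 2]{QRZ} for bounded drifts give
\[
c\,n_{3t/4}(x-y)\le p_t^b(x,y)\le C\,n_{9t/8}(x-y).
\]
On the cylinder $[t/2,t]\times B(x,\sqrt t)$, the upper bound is at most $C\bar n_t(x-y)$. Interior parabolic estimates on this cylinder, applied to the backward equation, bound the derivatives in $x$. The forward equation gives those in $y$.

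(b) The exponential bounds, and the bound $\int e^{r|x|}\pi(x)\,dx\le C$, follow from Harris' theorem; see \cite[Lemma 3.1 and its proof]{OK}. The density solves $\sD\pi=b\cdot\nabla\pi+\pi\operatorname{div}b$, an equation with bounded coefficients. Harnack's inequality and the interior $W^{2,p}$ estimate \cite[Theorems 8.20 and 9.11]{GT} give $|\nabla\pi|\le C\pi$. The equation then bounds $\sD\pi$. Finally, a fixed ball has $\pi$-mass between $1/2$ and $1$, which bounds $\pi(0)$ on both sides.
\end{proof}

In particular $c\le\pi\le C$ on $Q$. For estimators that are bounded by a constant and vanish outside $Q$, part (b) also gives
\begin{equation}\label{eq:risk}
\Big|\mR(\hf)-\E\int_Q(\hf-f_0)^2\pi\,dx\Big|\le\frac Cn\sum_{k\ge0}e^{-ck\De}\le\frac CT.
\end{equation}

Fix the true drift $b$. Put $\zeta(x)=\exp(-\sqrt{1+|x|^2})$ and $\omega=\zeta\pi$. For vector fields define
\[
\langle v,v'\rangle=\int v\cdot v'\,\omega\,dx,\qquad\|v\|=\langle v,v\rangle^{1/2},\qquad\|v\|_*=\sup_x\zeta(x)^{1/2}|v(x)|.
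\]
Then $\|v\|\le\|v\|_*$, and the second norm does not depend on $b$. We have $|\nabla\omega|+|\sD\omega|\le C\omega$. Translation by $z$ therefore multiplies either norm by at most $e^{C|z|}$. Consequently, convolution with $\bar n_t$ for $t\le1$ is uniformly bounded in both norms. So is convolution with $h^{-d}\mathbf 1_{\{|z|\le h\}}$ for $h\le1$.

There is also $\kappa\in(0,1)$ such that
\begin{equation}\label{eq:interp}
\|v\|_*\le C\|v\|^\kappa\qquad\text{for }v\in\mB-\mB.
\end{equation}
Indeed, such a $v$ is bounded and Lipschitz, so $\|v\|^2\ge c\,\omega(x)|v(x)|^{d+2}$ for every $x$. Since $\omega\ge c\,\zeta^C$, the right side is at least $c(\zeta(x)^{1/2}|v(x)|)^{C'}$ for some $C'>2$.

\subsection{Stability of the conditional mean}

Let $u_f(t,x)$ be the mean of $X_t$ under the drift $f$ when $X_0=x$. Put
\[
M_f(x):=\frac{u_f(\De,x)-x}{\De},\qquad\sS:=1-\De\sD.
\]
The next lemma says that $\sS$ approximately inverts the smoothing caused by sampling.

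\begin{lem}\label{lem:stab}
There is $\De_0\in(0,1]$ such that the following holds for $\De\le\De_0$ and $b,f\in\mB$. We have $\|M_b-M_f\|_*\le C\|b-f\|_*$. For every bounded smooth $v$ with bounded derivatives,
\[
\big|\langle\sS v,M_b-M_f\rangle-\langle v,b-f\rangle\big|\le\tfrac25\|v\|\,\|b-f\|.
\]
\end{lem}

\begin{proof}
Put $e=b-f$, $U=u_b-u_f$ and $M=M_b-M_f=U(\De)/\De$. The backward equations give
\begin{equation}\label{eq:U}
\partial_tU=\sD U+(b\cdot\nabla)U+G_t,\qquad U(t)=\int_0^tP^b_{t-s}G_s\,ds,
\end{equation}
where $G_t=(e\cdot\nabla)u_f(t)$. Coupling two solutions through the same Wiener process shows that $|\nabla u_f(t)-I|\le Ct$ and $|\nabla P_t^ff|\le C$ for $t\le1$. Hence $|G_t-e|\le Ct|e|$, and the first claim follows from Lemma \ref{lem:kernel}(a).

In the operator norm of $\|\cdot\|$, Lemma \ref{lem:kernel}(a) gives $\|P_t^b\|\le C$ and $\|\nabla P_t^b\|\le Ct^{-1/2}$. Duhamel's formula then gives $\|P_t^b-P_t^0\|\le C\sqrt t$. Write $O(s)$ for a function of norm at most $Cs\|e\|$, and put $A=\De^{-1}\int_0^\De P_s^0\,ds$. By \eqref{eq:U},
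\[
M=Ae+O(\sqrt\De),\qquad\nabla M=O(\De^{-1/2}).
\]
Moreover,
\[
\partial_tU(\De)=P^b_\De b-P^f_\De f=P_\De^be+\int_0^\De P^b_{\De-s}(e\cdot\nabla)P_s^ff\,ds=P_\De^0e+O(\sqrt\De).
\]
The equation in \eqref{eq:U} now yields $\De\sD M=\sD U(\De)=P^0_\De e-e+O(\sqrt\De)$. Thus
\[
\sS M=e+(A-P_\De^0)e+O(\sqrt\De).
\]

At frequency $\xi$, with $z=\De|\xi|^2/2$, the Fourier multiplier of $A-P^0_\De$ is
\[
\frac{1-\exp(-z)}{z}-\exp(-z)=\frac1z\int_0^zs\exp(-s)\,ds\in[0,\exp(-1)].
\]
We have $|\sqrt{\omega(x)/\omega(y)}-1|\le C|x-y|\exp(C|x-y|)$. Hence $\sqrt\omega\,P_t^0e-P_t^0(\sqrt\omega\,e)$ has $L^2(dx)$-norm at most $C\sqrt t\|e\|$. It follows that
\[
\|\sS M-e\|\le(\exp(-1)+C\sqrt\De)\|e\|.
\]
Finally, integration by parts gives
\[
\langle\sS v,M\rangle-\langle v,\sS M\rangle=-\De\int v\cdot\big((\nabla\omega\cdot\nabla)M+M\,\sD\omega\big)\,dx,
\]
which is at most $C\sqrt\De\|v\|\|e\|$ in absolute value. Since $\exp(-1)<2/5$, the lemma holds for small $\De_0$.
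\end{proof}

\subsection{Entropy at a given spatial scale}

Put $p=2\lceil\max_i\beta_i\rceil^2$ and $\gamma_i=t_i/\beta_i$, so that $\gamma=\max_i\gamma_i$. The part of a function $v$ that oscillates at scale $h$ or below is measured by
\[
E_h(v):=\sup_{x\in Q}\ \inf_{\deg P\le p}\ \sup_{|y-x|\le h}|v(y)-P(y)|,
\]
where $P$ runs over polynomials. The exponent $\Gamma$ comes from the following lemma.

\begin{lem}\label{lem:entropy}
There is $c_0\in(0,\Gamma)$ with the following property. For $0<h\le1$ and $\delta>0$, the class $\mG$ can be split into at most
\[
\exp\big\{Ch^4\delta^{-\Gamma}\theta(h,\delta)\big\}\ \text{ parts},\qquad\theta(h,\delta):=\max_j\min\{h^{\beta_j}/\delta,\ \delta/h^{\beta_j}\}^{c_0},
\]
such that $E_h(f-\tilde f)\le C\delta$ whenever $f$ and $\tilde f$ lie in the same part.
\end{lem}

\begin{proof}
If $\delta\ge h^{\beta_-}$, one part suffices. Otherwise write $h=\delta^x$ with $\delta<1$ and $0\le x<1/\beta_-$.

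Fix a representation of each member of $\mG$, and let $\delta_0,\dots,\delta_q\in(0,1]$ be numbers to be chosen. By the entropy bound for H\"older balls \cite[Theorem 2.7.1]{VW}, we can split $\mG$ into $\exp(C\sum_i\delta_i^{-\gamma_i})$ parts on which $|g_i-\tilde g_i|\le\delta_i$ for all $i$. These inequalities hold on a fixed cube that contains all arguments used below. By interpolation, also $|\nabla g_i-\nabla\tilde g_i|\le C\delta_i^{1-1/\beta_i}$ there.

Write $f-\tilde f=\sum_iD_i$, where
\[
D_i=(G\circ g_i-G\circ\tilde g_i)\circ J,\qquad G=g_q\circ\dots\circ g_{i+1},\qquad J=\tilde g_{i-1}\circ\dots\circ\tilde g_0.
\]
An empty composition is the identity. Fix $i$, and put $\beta=\beta_i$, $A=\min_{j\ge i}\beta_j$ and $B=\min_{j\le i}\beta_j$. On bounded sets, $G$ is bounded in $C^A$ and $J$ is bounded in $C^B$.

\medskip\noindent\textbf{Step 1: three bounds.} We claim that $E_h(D_i)$ is at most a constant times each of
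\begin{align}
&\delta_i,\label{eq:b1}\\
&h^\beta+h^B\delta_i^{1-1/\beta}+\delta_ih^{A-1},\label{eq:b2}\\
&h^A+h^B\big(\delta_i^{1-1/\beta}+\delta_i^{A-1}\big).\label{eq:b3}
\end{align}
The first bound holds because $G$ is Lipschitz. For the others, suppose that $v$ is bounded in $C^s$, where $1\le s\le\max_j\beta_j$, and has Lipschitz constant $\Lambda$. Replace first $J$ and then $v$ by a Taylor polynomial. This gives
\begin{equation}\label{eq:taylor}
E_h(v\circ J)\le C(\Lambda h^B+h^s).
\end{equation}
Take $v=G\circ g_i-G\circ\tilde g_i$ and $s=A$. The chain rule gives $\Lambda\le C(\delta_i^{1-1/\beta}+\delta_i^{A-1})$, which proves \eqref{eq:b3}.

For \eqref{eq:b2} we may assume $A>1$, in view of \eqref{eq:b1}. Write $D_i=\Phi\cdot((g_i-\tilde g_i)\circ J)$, where
\[
\Phi=\int_0^1\nabla G\circ(sg_i+(1-s)\tilde g_i)\circ J\,ds.
\]
The factor $\Phi$ is bounded in $C^{(A-1)\wedge B}$. The other factor is bounded by $C\delta_i$. By \eqref{eq:taylor}, it is locally within $C(h^B\delta_i^{1-1/\beta}+h^\beta)$ of a polynomial. Multiplying the two local polynomial approximations gives \eqref{eq:b2}.

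\medskip\noindent\textbf{Step 2: the choice of $\delta_i$.} Consider the following affine functions, keeping only the rows whose left endpoint is smaller than the right endpoint.
\[
\begin{array}{llcc}
y(x)&\text{interval}&4x+\gamma_iy\text{ at left end}&4x+\gamma_iy\text{ at right end}\\\hline
1&[0,1/\beta]&<\Gamma&\le\Gamma\\
(1-Bx)/(1-1/\beta)&[1/\beta,1/B]&\le\Gamma&<\Gamma\\
1-(A-1)x&[1/\beta,1/A]&<\Gamma&\le\Gamma\\
(1-Bx)/(A-1)&[1/A,1/B]&\le\Gamma&<\Gamma
\end{array}
\]
We verify the last two columns.
\begin{itemize}
\item At $x=0$ the value is $\gamma_i<\Gamma$. At $x=1/B$, in rows 2 and 4, it is $4/B<\Gamma$.
\item At $x=1/\beta$, in rows 1--3, we have $y\le1$. The value is thus at most $(t_i+4)/\beta\le\Gamma$.
\item In row 3 that inequality is strict. If $A>1$, then $y<1$. If $A=1$, then $\beta>1$ and $4/\beta+\gamma_i<4+\gamma_i\le\Gamma$.
\item At $x=1/A$, in rows 3 and 4, we have $y\le1/A$. The value is thus at most $(4+\gamma_i)/A\le\Gamma$.
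\end{itemize}
Each endpoint marked $\le\Gamma$ is of the form $1/\beta_j$. Therefore, in every row,
\[
4x+\gamma_iy(x)\le\Gamma-c\min_j|x-1/\beta_j|.
\]

Since $\beta_-=A\wedge B$, the intervals cover $[0,1/\beta_-)$. Let $y\ge0$ be the largest value of $y(x)$ among the rows whose interval contains $x$, and put $\delta_i=\delta^y$. Then $E_h(D_i)\le C\delta$. This follows from \eqref{eq:b1} if $x\le1/\beta$, from \eqref{eq:b2} if $1/\beta<x\le1/A$, and from \eqref{eq:b3} if $x>1/A$. Finally,
\[
\delta_i^{-\gamma_i}\le h^4\delta^{-\Gamma}\delta^{c\min_j|x-1/\beta_j|}\le h^4\delta^{-\Gamma}\theta(h,\delta)
\]
for small $c_0$.
\end{proof}

Put
\[
\epsilon:=T^{-1/(2+\gamma)}\vee(\De^2/T)^{1/(2+\Gamma)}.
\]
Then $\epsilon^2\le\psi_n$ and $T^{-1/2}\le\epsilon\le T^{-1/(2+\Gamma)}$. Let $k$ be a smooth kernel, supported in the unit ball, that reproduces polynomials of degree at most $p$. Put $k_h=h^{-d}k(\cdot/h)$ and $h_j=2^{-j}\sqrt\De$. Let $J\le C\log T$ be the least $j\ge0$ with $h_j^{\beta_-}\le\epsilon$. Define
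\[
\Pi_0v=k_{h_0}*v,\qquad\Pi_jv=(k_{h_j}-k_{h_{j-1}})*v\quad(1\le j\le J).
\]
The operators $\Pi_j$ and $4^{-j}\sS\Pi_j$ are uniformly bounded in $\|\cdot\|$ and in $\|\cdot\|_*$.

\begin{lem}\label{lem:nets}
There is a finite set $\mA\subset\mB$ that is $\epsilon$-dense in $\mB$ for $\|\cdot\|_*$ and has the following property. For $0\le j\le J$ there are a subset $\mA_j\subset\mA$, a map $g\mapsto g^{(j)}$ from $\mA$ onto $\mA_j$, and a number $\epsilon_j>0$, with $g^{(0)}=g$, such that
\begin{gather*}
\sum_j\epsilon_j\le C\epsilon,\qquad16^j(\log|\mA_j|+\log T)\le CT\epsilon_j^2,\\
\|\Pi_j(g-g^{(j)})\|_*+4^{-j}\|\sS\Pi_j(g-g^{(j)})\|_*\le C\epsilon_j.
\end{gather*}
\end{lem}

\begin{proof}
The class $\mG$ is translation invariant. On any unit cube it splits into at most $\exp(C\delta^{-\gamma})$ parts of sup-norm diameter at most $\delta$. On the cube $z+Q$, $z\in\mathbb Z^d$, use this with $\delta=c\epsilon e^{|z|/2}$ for each summand of each component. Intersect all these partitions, and let $\mA$ contain one member of each non-empty part of $\mB$. Summing over $z$ gives $\log|\mA|\le C\epsilon^{-\gamma}\le CT\epsilon^2$. Put $\epsilon_0'=\epsilon$.

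For $j\ge1$, put $\theta_j=\theta(h_{j-1},\epsilon)\le1$ and $\epsilon_j'=\epsilon\,\theta_j^{1/(2+\Gamma+c_0)}$. Since the $h_j$ are dyadic, $\sum_j\epsilon_j'\le C\epsilon$. Partition $\mA$ in the same way, now using Lemma \ref{lem:entropy} on $z+Q$ with $h=h_{j-1}$ and $\delta=\epsilon_j'e^{|z|/2}$. Let $g^{(j)}$ be a fixed representative of the part containing $g$.

The kernels of $\Pi_j$ and $4^{-j}\sS\Pi_j$ have bounded $L^1$-norm and are supported in the ball of radius $h_{j-1}$. They annihilate polynomials of degree at most $p$. This gives the last inequality of the lemma with $\epsilon_j'$ in place of $\epsilon_j$.

For $s\ge1$ we have $\theta(h,s^{\pm1}\delta)\le s^{c_0}\theta(h,\delta)$. Since $c_0<\Gamma$, the entropies of the cubes are summable over $z$. Using $16^j=16\De^2/h_{j-1}^4$ and $\De^2\le T\epsilon^{2+\Gamma}$, we obtain
\[
16^j\log|\mA_j|\le C\De^2(\epsilon_j')^{-\Gamma}\theta_j(\epsilon/\epsilon_j')^{c_0}\le CT(\epsilon_j')^2.
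\]

Finally put $\epsilon_j=\epsilon_j'+4^j\sqrt{\log T/T}$. The added terms sum to at most $C4^J\sqrt{\log T/T}$. This is at most $C\epsilon$ if $J=0$. If $J\ge1$, then $4^J\le C\De\epsilon^{-2/\beta_-}$, so it is at most $C\epsilon^{1+\Gamma/2-2/\beta_-}\sqrt{\log T}$. This is again at most $C\epsilon$, because $\Gamma>4/\beta_-$.
\end{proof}

\subsection{Improving a preliminary estimate}

In this subsection $Y_k=(X_{(k+1)\De}-X_{k\De})/\De\in\R^d$. For $g\in\mA$ put $\tilde g=\sum_j\Pi_jg^{(j)}$. Since $\sum_j\Pi_jg=k_{h_J}*g$, Lemma \ref{lem:nets} gives $\|\tilde g-g\|_*\le C\epsilon$. Given a non-random $f\in\mB$, let $\hat g(f)$ minimize
\[
\mathcal L(g):=\Pn\big[\zeta|g-f|^2\big]-2\Pn\big[\zeta\,\sS\tilde g\cdot(Y-M_f)\big]
\]
over $g\in\mA$, with ties broken in a fixed order. This rule does not involve $b$ or $\pi$.

\begin{prop}\label{prop:step}
Suppose that $X$ is stationary and $\De\le\De_0$. For all $b,f\in\mB$, with probability at least $1-CT^{-2}$,
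\[
\|\hat g(f)-b\|\le0.9\|f-b\|+C\epsilon.
\]
\end{prop}

\begin{proof}
We may assume that $T$ is large. Put $a=\log^2T$, so that $\sqrt a\,\epsilon^\kappa=o(1)$. Here $o(1)$ refers to $T\to\infty$ and is uniform in all other variables. Choose $g_*\in\mA$ with $\|g_*-b\|_*\le\epsilon$. For $g\in\mA$ set
\[
\rho=\rho(g)=\|g-g_*\|\vee\epsilon,\qquad\sigma=\|f-b\|\vee\epsilon,\qquad v_j=4^{-j}\sS\Pi_j(g^{(j)}-g_*^{(j)}).
\]
By Lemma \ref{lem:nets} and \eqref{eq:interp}, each of the fields $v=g-g_*$ and $v=v_j$ satisfies
\begin{equation}\label{eq:v}
\|v\|\le C\rho,\qquad\|v\|_*\le C\rho^\kappa.
\end{equation}
By Lemma \ref{lem:stab} and \eqref{eq:interp}, also $\|g_*-f\|_*+\|M_b-M_f\|_*\le C\sigma^\kappa$. With $\xi_k=Y_k-M_b(X_{k\De})$, we have
\begin{multline}\label{eq:L}
\mathcal L(g)-\mathcal L(g_*)=\Pn[\zeta|g-g_*|^2]+2\Pn[\zeta(g-g_*)\cdot(g_*-f)]\\
-2\sum_j4^j\Pn[\zeta v_j\cdot(M_b-M_f)]-2\sum_j4^j\Pn[\zeta v_j\cdot\xi].
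\end{multline}

\noindent\textbf{Step 1: the means.}
The last sum in \eqref{eq:L} is centred. We have $\sum_j4^jv_j=\sS(\tilde g-\tilde g_*)$, and $\tilde g-\tilde g_*$ is within $C\epsilon$ of $g-g_*$. By Lemma \ref{lem:stab}, the mean of \eqref{eq:L} is therefore at least
\begin{equation}\label{eq:mean}
\rho^2-\tfrac45\rho\sigma-C\epsilon(\rho+\sigma).
\end{equation}

\noindent\textbf{Step 2: fluctuations of the design.}
Form blocks of size $\lceil a/\De\rceil$ and couple them as in the proof of Lemma \ref{lem:block}. All blocks equal their copies on an event $\Omega_0$ of probability at least $1-CT^{-2}$.

Let $v$ satisfy \eqref{eq:v}, let $\|v'\|_*<\infty$, and let $0<x\le CT\epsilon^2$. The function $Z=\zeta v\cdot v'$ satisfies $\int Z^2\pi\le\|v\|^2\|v'\|_*^2$ and $|Z|\le\|v\|_*\|v'\|_*$. Apply Bernstein's inequality to the even and to the odd copies. On $\Omega_0$, outside an event of probability $4e^{-x}$, we get
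\begin{equation}\label{eq:bern}
|\Pn[Z]-\langle v,v'\rangle|\le C\|v'\|_*\Big(\rho\sqrt{\frac{ax}T}+\rho^\kappa\frac{ax}T\Big)\le C\rho\|v'\|_*\sqrt{\frac{ax}T}.
\end{equation}
The last step uses $\sqrt a\,\epsilon\le\epsilon^{1-\kappa}\le\rho^{1-\kappa}$.

Put $x_j=\log|\mA_j|+3\log T$, so that $4^j\sqrt{x_j/T}\le C\epsilon_j$. We apply \eqref{eq:bern} in two ways:
\begin{itemize}
\item with $x=x_0$, to $(v,v')=(g-g_*,g-g_*)$ and $(g-g_*,g_*-f)$, for all $g\in\mA$;
\item with $x=x_j$, to $(v,v')=(v_j,v_j)$ and $(v_j,M_b-M_f)$, for all values of $g^{(j)}\in\mA_j$.
\end{itemize}
In the second case we use for $\rho$ the smallest $\rho(g)$ among the $g$ with the given $g^{(j)}$. The resulting bounds increase with $\rho$, so they hold for all such $g$.

By a union bound, the following holds for all $g$ and $j$ outside an event of probability $CT^{-2}$. First, $\Pn[\zeta|v_j|^2]\le C\rho^2$. Second, the first three terms of \eqref{eq:L} deviate from their means by at most
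\[
C\sqrt a\,\epsilon\,\rho(\rho^\kappa+\sigma^\kappa)\le C\sqrt a\,\epsilon^\kappa\rho(\rho+\sigma)=o(1)\rho(\rho+\sigma).
\]

\noindent\textbf{Step 3: the noise.}
The vector $\xi_k$ is a Wiener increment divided by $\De$, plus a bounded centred term. Hence $\E_k\exp(\theta\cdot\xi_k)\le\exp(C|\theta|^2/\De)$. The corresponding exponential supermartingale shows that, for large $C'$,
\[
\mathbb P\Big(|\Pn[\zeta v_j\cdot\xi]|>C'\rho\sqrt{x_j/T},\ \ \Pn[\zeta|v_j|^2]\le C\rho^2\Big)\le2e^{-x_j}.
\]
Take the same union bound as in Step 2. Outside a further event of probability $CT^{-2}$, the last sum in \eqref{eq:L} is at most $C\rho\sum_j\epsilon_j\le C\rho\epsilon$ in absolute value, for all $g$.

\medskip\noindent\textbf{Step 4: conclusion.}
At $g=\hat g(f)$ the left side of \eqref{eq:L} is non-positive. By \eqref{eq:mean} and Steps 2 and 3,
\[
(1-o(1))\rho^2\le(\tfrac45+o(1))\rho\sigma+C\epsilon(\rho+\sigma).
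\]
Either $\rho\le100C\epsilon$, or $C\epsilon\sigma\le\rho\sigma/100$. In both cases $\rho\le0.9\sigma+C''\epsilon$ for large $T$, and the proposition follows.
\end{proof}

\subsection{Conclusion}

Again we may assume that $T$ is large. Let $S=\lceil10\log T\rceil$. Choose disjoint stretches $I_S,\dots,I_1$ of the sample, in this order in time, where $I_s$ has $\lfloor n/(4s^2)\rfloor$ steps. Leave a gap of duration at least $\log^2T$ before each stretch. By Lemma \ref{lem:kernel}(b), the joint law of the stretches is within $C/T$, in total variation, of the law of independent stationary stretches. We may therefore argue under the latter law.

Start from any fixed $f_{S+1}\in\mB$. For $s=S,\dots,1$, let $f_s=\hat g(f_{s+1})$ be computed from $I_s$. The duration of $I_s$ is at least $cT/s^2$, so its value of $\epsilon$ is at most $Cs\epsilon$. Apply Proposition \ref{prop:step} conditionally on $f_{s+1}$. With probability at least $1-C/T$,
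\[
\|f_1-b\|\le C\,0.9^S+C\epsilon\sum_{s\ge1}s\,0.9^{s-1}\le C\epsilon.
\]
Put $\hf=f_1^\si\mathbf 1_Q$. This estimator is bounded, $\pi\le C\omega$ on $Q$, and $1/T\le\epsilon^2$. Hence \eqref{eq:risk} gives $\mR(\hf)\le C\epsilon^2\le C\psi_n$. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

By symmetry we may take $\si=1$. Let $\vartheta$ be a smooth odd function that vanishes on $[-1,1]$, is non-negative on $[0,\infty)$, and equals $2\sqrt d$ on $[2,\infty)$. Put $b_\circ(x)=-(\vartheta(x_l))_{l\le d}$. Then $b_\circ=0$ on $Q$, and $\langle b_\circ(x),x\rangle\le-2|x|$ for $|x|>2d$. Thus $b_\circ+u$ satisfies condition (i) in the definition of $\mB$ whenever $|u|\le1$.

\subsection{Information in a divergence-free oscillation}

\begin{lem}\label{lem:KL}
Let $0<\varrho\le h\le1$. Let $\Theta$ be a smooth function whose derivatives of order $k$ are bounded by $C\varrho h^{3-k}$ for $0\le k\le4$. Put
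\[
u=(\partial_2^3\Theta,\,-\partial_1\partial_2^2\Theta,\,0,\dots,0).
\]
The Kullback--Leibler divergence of the law of $(X_{k\De})_{k\le n}$ under $b_\circ+u$ from its law under $b_\circ$ is at most $CT\varrho^2\min\{1,h^4/\De^2\}$.
\end{lem}

\begin{proof}
Girsanov's theorem gives the bound $CT\varrho^2$. For the other bound, let $p$ and $\tilde p$ be the transition densities under $b_\circ$ and $b_\circ+u$, and put $\delta_t=\tilde p_t-p_t$. Duhamel's formula reads
\[
\delta_t(x,y)=\int_0^t\!\!\int p_s(x,z)\,u(z)\cdot\nabla_z\tilde p_{t-s}(z,y)\,dz\,ds.
\]
By Lemma \ref{lem:kernel}(a) and the identity $\bar n_s*\bar n_{t-s}=\bar n_t$,
\begin{equation}\label{eq:grad}
|\nabla_x\delta_t(x,y)|\le C\varrho\,\bar n_t(x-y)\int_0^t\frac{ds}{\sqrt{s(t-s)}}\le C\varrho\,\bar n_t(x-y).
\end{equation}
Write $\delta_\De=\int_0^\De(I_1(s)+I_2(s))\,ds$, where
\[
I_1=\int p_s(x,z)\,u\cdot\nabla_zp_{\De-s}(z,y)\,dz,\qquad I_2=\int p_s(x,z)\,u\cdot\nabla_z\delta_{\De-s}(z,y)\,dz.
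\]

For $s\le\De/2$, we bound $I_1$ either directly or after three integrations by parts that replace $u$ by $\Theta$. Since $b_\circ$ is smooth, Lemma \ref{lem:kernel}(a) gives
\[
|I_1(s)|\le C\varrho\,\De^{-1/2}\min\{1,h^3s^{-3/2}\}\,\bar n_\De(x-y).
\]
For $s>\De/2$, we first use $\operatorname{div}u=0$ to move the gradient onto $p_s$. The same bound then holds with $\De-s$ in place of $s$. Hence
\[
\int_0^\De|I_1|\,ds\le C\varrho h^2\De^{-1/2}\bar n_\De(x-y).
\]

For $I_2$, put $\Phi=\partial_2^2\Theta$, so that $|\Phi|\le C\varrho h$. One integration by parts in $z$ gives
\[
I_2=\int\Phi\,\big(\partial_1p_s\,\partial_2\delta_{\De-s}-\partial_2p_s\,\partial_1\delta_{\De-s}\big)\,dz.
\]
By \eqref{eq:grad}, $\int_0^\De|I_2|\,ds\le C\varrho^2h\sqrt\De\,\bar n_\De(x-y)$. Since $\varrho\De\le h$, this is dominated by the bound for $I_1$.

Uniformly in $x$, we conclude that
\[
\int\frac{\delta_\De(x,y)^2}{p_\De(x,y)}\,dy\le\frac{C\varrho^2h^4}{\De}\int\frac{n_{5\De/4}^2}{n_{3\De/4}}\,dy\le\frac{C\varrho^2h^4}\De.
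\]
This bounds the divergence of one transition. The chain rule over $n=T/\De$ transitions finishes the proof.
\end{proof}

\subsection{Construction of the hypotheses}

Fix a layer $i$, and a set $S$ of $t_i$ coordinates that contains the second coordinate. Let $1/\ell$ be a large integer, and let $0<\varrho\le h\le\ell$. Split $[0,1]^S$ into $\ell^{-t_i}$ cubes with lower corners $z_k$. Let $\varphi$ be a smooth function, supported in the open unit cube, that equals $1$ on $[1/4,3/4]^S$. For a binary vector $\tau=(\tau_k)$ and a small constant $\ep_0>0$, put
\[
\Theta_\tau(x)=\ep_0\varrho h^3\cos(x_2/h)\sum_k\tau_k\varphi\big((x_S-z_k)/\ell\big).
\]
Let $u_\tau$ be the corresponding field in Lemma \ref{lem:KL}. Then $|u_\tau|\le1$ if $\ep_0$ is small.

We check that $b_\circ+u_\tau\in\mB$ in two cases. Let $\iota$ be a bounded, smooth, non-decreasing function with bounded derivatives that is the identity on $[-2\sqrt d,2\sqrt d]$. Every layer not mentioned below passes on the variables that are needed by applying $\iota$ to them. The assumption on the $t_j$ provides enough variables before layer $i$. In this way the components of $b_\circ$ belong to $\mG$ for large $K$.

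\medskip\noindent\textbf{Case 1: $h=\ell$ and $\varrho=h^{\beta_i}$.}
The components of $u_\tau$ depend on $t_i$ coordinates and are bounded in $C^{\beta_i}$. Placing them in layer $i$ shows that they belong to $\mG$ for large $K$.

\medskip\noindent\textbf{Case 2: $h=\ell^{\beta_i}$ and $\varrho=h^{\beta_j}$, for some $j>i$.}
Each component of $u_\tau$ has the form
\[
\varrho\,\{s(x)\cos(x_2/h)+s'(x)\sin(x_2/h)\}.
\]
The functions $s,s'$ depend on $x_S$, vanish unless $x_S\in[0,1]^S$, and have derivatives of order $k$ bounded by $C_k\ep_0\ell^{-k}$. For small $\ep_0$ we have $|s|,|s'|\le1/2$. Put
\[
y_\pm(x)=\iota(x_2)\pm h\arcsin s(x).
\]
These functions depend on $t_i$ coordinates. They are bounded in $C^{\beta_i}$, because $h=\ell^{\beta_i}$. Moreover,
\[
\varrho\,s\cos(x_2/h)=\tfrac\varrho2\sin(y_+/h)-\tfrac\varrho2\sin(y_-/h).
\]
Where $s=0$, the two terms on the right cancel whatever the value of $\iota(x_2)$. The function $y\mapsto\varrho\sin(y/h)$ is bounded in $C^{\beta_j}$. Placing $y_\pm$ in layer $i$ and the sine in layer $j$ writes the left side as a sum of two members of $\mG$. The term containing $s'$ is treated in the same way, with cosines. Each component of $b_\circ+u_\tau$ is therefore a sum of at most five members of $\mG$.

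\subsection{Conclusion}

On the middle part of the $k$-th cube we have $u_\tau^1=\ep_0\tau_k\varrho\sin(x_2/h)$. Since $h\le\ell$, it follows that
\[
\|u^1_\tau-u^1_{\tau'}\|^2_{L^2(Q)}\ge c\varrho^2\ell^{t_i}\,\#\{k:\tau_k\ne\tau_k'\}.
\]
The Varshamov--Gilbert bound \cite[Lemma 2.9]{Ts} gives $\exp(c\ell^{-t_i})$ hypotheses whose squared distances are at least $c\varrho^2$. By Lemma \ref{lem:KL} and Fano's inequality, the minimax risk for the squared $L^2(Q)$ loss is at least $c\varrho^2$, provided that
\[
T\varrho^2\min\{1,h^4/\De^2\}\le c\ell^{-t_i}.
\]
In Case 1 this condition holds if
\[
T\varrho^{2+t_i/\beta_i}\le c\qquad\text{or}\qquad T\De^{-2}\varrho^{2+(t_i+4)/\beta_i}\le c.
\]
In Case 2 it holds if
\[
T\De^{-2}\varrho^{2+(t_i/\beta_i+4)/\beta_j}\le c.
\]
Take the best of these choices over $i$ and $j$, with $1/\ell$ rounded up to an integer. For large $T$ this gives $\varrho^2\ge c\psi_n$.

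Clipping an estimator to $[-NK,NK]$ and multiplying it by $\mathbf 1_Q$ does not increase $\mR$. We may therefore use \eqref{eq:risk}. Since $\pi\ge c$ on $Q$, we obtain
\[
\inf_{\hf}\sup_{b\in\mB}\mR(\hf)\ge c\psi_n-C/T.
\]
As $T\psi_n\ge T\phi_n\to\infty$, this proves the theorem. \qed

\end{document}
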